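\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\udec}[1]{u^{\mathrm{dec}}_{#1}}
\newcommand{\uinc}[1]{u^{\mathrm{inc}}_{#1}}

\title[The Murnaghan--Nakayama rule for $k$-Schur functions]
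{A short proof of the Murnaghan--Nakayama rule for $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rule of Bandlow, Schilling, and Zabrocki for multiplying a $k$-Schur
function by a power sum. Their case analysis of cores and their use of Edelman--Greene insertion are
replaced by one counting inequality on the abacus. The same inequality shows that the ribbon
condition in their definition of a $k$-ribbon is redundant, as their computations had suggested.
\end{abstract}

\maketitle

\section{Introduction}

In its symmetric function form, the Murnaghan--Nakayama rule states that
\[
  p_r s_\la = \sum_\mu (-1)^{\height(\mu/\la)} s_\mu ,
\]
where $\mu/\la$ runs through the border strips with $r$ cells~\cite[Ch.~I, \S3, Ex.~11]{Mac}.
For any skew shape we let $\height(\mu/\la)$ be the number of its vertical dominos. Equivalently,
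\begin{equation} \label{e:height}
  \height(\mu/\la) = |\mu/\la| - \#\{\text{nonempty columns of $\mu/\la$}\}.
\end{equation}
Fomin and Greene~\cite{FG} extended the rule to noncommuting variables, where $p_r$ becomes a signed
sum of hook words.

The $k$-Schur functions $s_\la^{(k)}$ of Lapointe and Morse~\cite{LM07} are indexed by $k$-bounded
partitions and are determined by a Pieri rule. Lam~\cite{Lam} embedded the ring
$\ZZ[h_1,\ldots,h_k]$ that they span in the affine nilCoxeter algebra. We write $\bs_\la^{(k)}$ and
$\bp_r$ for the images of $s_\la^{(k)}$ and $p_r$. Bandlow, Schilling, and Zabrocki~\cite{BSZ} found
the shapes that play the role of border strips in this setting. Their definition involves the
$(k+1)$-core $\core(\la)$ and the $k$-conjugate $\la^{(k)}$, both recalled in
Section~\ref{s:notation}. By an \emph{arc} we mean a set $\{i,i+1,\ldots,i+m-1\}$ of residues modulo
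$k+1$ with $1\le m\le k$.

\begin{definition}[\cite{BSZ}] \label{def:kribbon}
Let $\la$ and $\mu$ be $k$-bounded partitions. Then $\mu/\la$ is a \emph{$k$-ribbon of size $r$} when
\begin{enumerate}
\item[(0)] $\la\subseteq\mu$ and $\la^{(k)}\subseteq\mu^{(k)}$;
\item[(1)] $|\mu/\la|=r$;
\item[(2)] $\core(\mu)/\core(\la)$ contains no $2\times 2$ square;
\item[(3)] $\core(\mu)/\core(\la)$ is $k$-connected, that is, it is a skew shape whose residues form
an arc;
\item[(4)] $\height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})=r-1$.
\end{enumerate}
\end{definition}

The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{BSZ}}] \label{thm:main}
Let $\la$ be a $k$-bounded partition and let $1\le r\le k$. Then
\[
  \bp_r\, \bs_\la^{(k)} = \sum_{\mu} (-1)^{\height(\mu/\la)}\, \bs_\mu^{(k)},
\]
with one term for each $k$-ribbon $\mu/\la$ of size $r$. The same identity holds for
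$p_r s_\la^{(k)}$.
\end{theorem}

The proof in~\cite{BSZ} first expands $\bp_r$ in hook words and then matches hook words with
$k$-ribbons. Most of the work is in the second step. It uses Edelman--Greene insertion, a uniqueness
lemma for reduced hook words, and, separately for each direction, an analysis of how dominos pass
between cores and $k$-bounded partitions. Nguyen~\cite{Ng} obtains the rule again from a
$K$-theoretic generalization, following the same plan and also using Edelman--Greene insertion.
Konvalinka~\cite{Kon} proposes a description of $k$-ribbons by residue tables; as in that paper, we
record a skew shape by the number of cells in each column.

We keep the two steps of~\cite{BSZ}. The first is their cancellation, which goes back to~\cite{FG},
in compressed form. The second is done by a new argument. A core is described by the positions of
$k+1$ particles. A step of a particle to the left lengthens a column of $\la$, and a step to the
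right lengthens a column of $\la^{(k)}$. By estimating the total displacement of the particles we
show that (0), (1), and (3) imply
\begin{equation} \label{e:bound}
  \height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})\ge r-1 .
\end{equation}
So (4) is the equality case of an inequality. Both directions of the matching, and the sign, follow
from this. We also obtain the following statement, which was suggested in~\cite[Section 5]{BSZ} on
the basis of computer experiments. We know of no earlier proof.

\begin{corollary} \label{cor:redundant}
For $1\le r\le k$, condition $(2)$ of Definition~\ref{def:kribbon} follows from the other four.
\end{corollary}

Section~\ref{s:notation} fixes notation, states the standard facts that we use, and introduces the
particles. Section~\ref{s:words} derives the rule in terms of words. Section~\ref{s:equivalence}
proves~\eqref{e:bound}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:redundant}.
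Section~\ref{s:outlook} contains closing remarks. No result of~\cite{BSZ} or~\cite{FG} is assumed.

\section{Notation}
\label{s:notation}

Throughout, $k\ge 1$ and $n=k+1$, and congruences are modulo $n$. The two lemmas in this section are
forms of the known dictionary between cores, bounded partitions, and inversion tables of affine
permutations; see~\cite{BB,LM05,LLMS,Den}. We include their proofs.

\subsection{Partitions, cores, and the abacus}

The cell $(j,l)$ in row $j$ and column $l$ has \emph{content} $l-j$. Its \emph{residue} is its
content modulo $n$. We write $\la^t$ for the transpose of $\la$, so that $\la^t_c$ is the length of
column $c$. A partition is \emph{$k$-bounded} if its parts are at most $k$, and it is an
\emph{$n$-core} if it has no hook of length $n$. Counting the cells of hook length at most $k$ in
each row gives a bijection from $n$-cores to $k$-bounded partitions~\cite{LM05}. Its inverse is
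denoted by $\core$, and $\la^{(k)}$ is defined by $\core(\la^{(k)})=\core(\la)^t$.

The \emph{beads} of a partition $\kappa$ are the integers $b_j=\kappa_j-j+1$ for $j\ge 1$. The
remaining integers $g_1<g_2<\cdots$ are its \emph{gaps}. The cell $(j,l)$ belongs to $\kappa$ exactly
when $g_l<b_j$, and its hook length is then $b_j-g_l$~\cite[Ch.~I, \S1]{Mac}. Adding a cell of
content $x$ moves a bead from $x$ to a gap at $x+1$.

Now let $\kappa=\core(\la)$. In each residue class all beads precede all gaps, so $\kappa$ is
determined by the least gaps of the $n$ classes. We list these as
\[
  a(\la)=(a_1<a_2<\cdots<a_n)
\]
and call $a_c$ the position of \emph{particle} $c$. An interval $(x-n,x]$ meets each class once, so
\begin{equation} \label{e:window}
  (x-n,x] \text{ contains } \#\{c : a_c>x\} \text{ beads and } \#\{c : a_c\le x\} \text{ gaps}.
\end{equation}
Let $f_\la(x)$ be the number of beads of $\core(\la)$ that are greater than $x$.

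\begin{lemma} \label{lem:columns}
Let $a=a(\la)$ and $1\le c\le n$. Then
\begin{equation} \label{e:columns}
  \la^t_c = f_\la(a_c) = \sum_{d>c} \Bigl\lfloor \frac{a_d-a_c}{n} \Bigr\rfloor
  \qquad\text{and}\qquad
  (\la^{(k)})^t_{n+1-c} = \la^t_c + a_c - c .
\end{equation}
\end{lemma}

\begin{proof}
The part $\la_j$ counts the gaps in $(b_j-n,b_j]$. By~\eqref{e:window} it is at least $c$ exactly
when $b_j>a_c$. Hence $\la^t_c=f_\la(a_c)$, and counting these beads class by class gives the sum.

Likewise $\la^{(k)}_l$ counts the beads in $(g_l,g_l+n]$, so it is at least $n+1-c$ exactly when
$g_l+n<a_c$. These numbers $g_l+n$, together with $a_1,\ldots,a_c$, are precisely the gaps that are
at most $a_c$. So there are $(\la^{(k)})^t_{n+1-c}+c$ such gaps. On the other hand, the number of
gaps that are at most $x$ equals $f_\la(x)+x$. Indeed, both vanish for very negative $x$, and both
grow by one at a gap and stay constant at a bead. Now take $x=a_c$.
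\end{proof}

\begin{example} \label{ex:core}
Let $k=3$ and $\mu=(3,1,1)$. Then $\core(\mu)=(4,1,1)$ has beads $4,0,-1,-3,-4,\ldots$, and
$a(\mu)=(-2,1,3,8)$. By~\eqref{e:columns} the columns of $\mu$ have lengths $3,1,1$ and those of
$\mu^{(3)}$ have lengths $4,1$.
\end{example}

\subsection{The affine nilCoxeter algebra and its action}

The ring $\A_k$ has a generator $u_i$ for each residue $i$. The relations are $u_i^2=0$,
$u_iu_j=u_ju_i$ for $i-j\not\equiv\pm1$, and, if $k\ge2$, $u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}$. This ring
acts on the span of the $n$-cores: $u_i$ adds all addable cells of residue $i$, and gives $0$ if
there are none~\cite{LM05,Lam}. We carry the action over to $k$-bounded partitions by the bijection
$\core$. For a word $w=i_1\cdots i_r$ in the residues, put $\len(w)=r$, $u_w=u_{i_1}\cdots u_{i_r}$,
and $w\cdot\la=u_w\cdot\la$.

Let $a\in\ZZ^n$ be any vector whose entries have distinct residues. Define $\sigma_i a$ by raising
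the entry of residue $i$ by one and lowering the entry of residue $i+1$ by one. Put
$\sigma_w=\sigma_{i_1}\cdots\sigma_{i_r}$.

\begin{lemma} \label{lem:action}
We have $w\cdot\la=\mu$ if and only if $\sigma_w a(\la)=a(\mu)$ and $\len(w)\le|\mu|-|\la|$. In that
case each letter of $w$ adds one cell to the $k$-bounded partition and one cell to its
$k$-conjugate. If the letter lowers particle $c$ and raises particle $d$, these cells lie in columns
$c$ and $n+1-d$, respectively.
\end{lemma}

\begin{proof}
Put $\ell(a)=\sum_{c<d}\lfloor (a_d-a_c)/n\rfloor$, so that $\ell(a(\la))=|\la|$. Suppose that
$\sigma_i$ lowers $a_c$ and raises $a_d$. For any pair of indices other than $\{c,d\}$, the difference
of the entries changes by at most one and is not divisible by $n$ before or after, so its term in
$\ell$ is unchanged. The term of $\{c,d\}$ changes by $+1$ if $c<d$ and by $-1$ if $c>d$.

Now let $a=a(\la)$. For $x\equiv i$, there is a bead at $x$ and a gap at $x+1$ exactly when
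$a_c-1\le x<a_d$. Such an $x$ exists if and only if $c<d$. Thus $u_i\cdot\la\ne0$ if and only if
$\sigma_i$ increases $\ell$. In this case, moving all these beads makes $a_c-1$ and $a_d+1$ the least
gaps of their classes. The vector $\sigma_ia$ is still increasing, since no term of $\ell$ has become
negative. Hence $a(u_i\cdot\la)=\sigma_i a$, and~\eqref{e:columns} gives the statement about columns.

The ``only if'' part follows by induction on $\len(w)$. Conversely, if at most $|\mu|-|\la|$ steps
lead from $a(\la)$ to $a(\mu)$, then every step must increase $\ell$, and so $w\cdot\la=\mu$.
\end{proof}

\subsection{Noncommutative $k$-Schur functions}

Let $A$ be a proper subset of the residues. We write $\udec{A}$ for the product of the $u_i$ with
$i\in A$, taken so that $u_{i+1}$ stands to the left of $u_i$ whenever both occur. The product in the
reverse order is $\uinc{A}$. Put $\bh_r=\sum_{|A|=r}\udec{A}$ for $0\le r\le k$.

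We use two standard facts, which are also the starting point of~\cite{BSZ}. First, the $\bh_r$
commute, and $h_r\mapsto\bh_r$ embeds $\ZZ[h_1,\ldots,h_k]$ in $\A_k$~\cite{Lam}. Boldface letters
denote images under this embedding. In particular, the two identities in Theorem~\ref{thm:main} are
equivalent. Second, the Pieri rule that defines the $k$-Schur functions can be written as
\[
  \bh_r\,\bs_\la^{(k)}=\sum_{|A|=r}\bs^{(k)}_{\udec{A}\cdot\la} \qquad (1\le r\le k),
\]
where terms with $\udec{A}\cdot\la=0$ are omitted~\cite{LM05,LM07,LLMS}. In other words, the linear
map $\la\mapsto\bs_\la^{(k)}$ turns the action of $\bh_r$ into multiplication by $\bh_r$. The same is
then true for every polynomial in the $\bh_r$.

\section{The rule in terms of words}
\label{s:words}

Let $S$ be an arc, ordered as $i<i+1<\cdots<i+m-1$. A \emph{connected hook word} on $S$ is a word
\begin{equation} \label{e:hook}
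  w = A^{\downarrow}\; i\; B^{\uparrow}, \qquad A\cup B=S\setminus\{i\},
\end{equation}
where $A^\downarrow$ lists $A$ in decreasing order and $B^\uparrow$ lists $B$ in increasing order. The
sets $A$ and $B$ may overlap. The number of ascents of $w$ is $\asc(w)=|B|$. The following is the
rule of~\cite[Theorem 3.1]{BSZ}.

\begin{theorem} \label{thm:words}
Let $\la$ be a $k$-bounded partition and let $1\le r\le k$. Then
\[
  \bp_r\,\bs_\la^{(k)}=\sum_w(-1)^{\asc(w)}\,\bs^{(k)}_{w\cdot\la},
\]
where $w$ runs through the connected hook words of length $r$ with $w\cdot\la\neq0$.
\end{theorem}

\begin{proof}
Consider the polynomial
\[
  F_r(q)=\sum_{|A|+|B|=r} q^{|B|}\,\udec{A}\uinc{B}.
\]
In each term $S=A\cup B$ is a nonempty proper set of residues. So $I=\{i\in S: i-1\notin S\}$ is
nonempty, and $|I|=1$ exactly when $S$ is an arc. The $u_i$ with $i\in I$ commute with one another.
Where they occur, they can be moved to the right end of $\udec{A}$ and to the left end of $\uinc{B}$.
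Hence $\udec{A}\uinc{B}$ vanishes if $A$ and $B$ share an element of $I$. Otherwise it does not depend
on how $I$ is divided between $A$ and $B$. Summing over these divisions gives
\begin{equation} \label{e:F}
  F_r(q)=\sum_{S,A',B'}(1+q)^{|I|}\,q^{|B'|}\;\udec{A'}\Bigl(\prod_{i\in I}u_i\Bigr)\uinc{B'},
\end{equation}
where $A'\cup B'=S\setminus I$ and $|A'|+|I|+|B'|=r$.

In particular $F_r(-1)=0$ for $1\le r\le k$. Comparing this with $\sum_j(-1)^j\bh_{r-j}\be_j=0$, we
recover by induction Lam's formula $\be_j=\sum_{|B|=j}\uinc{B}$ for $j\le k$. The classical identity
$p_r=\sum_j(-1)^{j-1}j\,h_{r-j}e_j$ (see~\cite[Ch.~I, (2.6) and (2.10$'$)]{Mac}) now says that
$\bp_r=F_r'(-1)$. Only the terms of~\eqref{e:F} with $|I|=1$ contribute to this derivative. Therefore
$\bp_r=\sum_w(-1)^{\asc(w)}u_w$, summed over all connected hook words of length $r$. Letting both
sides act on $\la$ proves the theorem.
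\end{proof}

One linear factor per connected component, as in~\eqref{e:F}, is familiar from the
Murnaghan--Nakayama rule for Hecke algebras~\cite{Ram}.

\section{Equivalence of the two rules}
\label{s:equivalence}

It remains to show that $w\mapsto w\cdot\la$ matches the terms of Theorem~\ref{thm:words} with those
of Theorem~\ref{thm:main}, signs included.

Whenever an arc $S=\{i,\ldots,i+m-1\}$ is fixed, we rename the $m+1\le n$ distinct residues
$i,\ldots,i+m$ as $1,\ldots,m+1$ and call them \emph{seats}. Thus $S=\{1,\ldots,m\}$. A particle is
\emph{in seat $j$} if its position has that residue. A permutation $v$ of the seats acts on position
vectors by adding $v(j)-j$ to the position of the particle in seat $j$, for each $j$, and leaving the
other particles alone. If $w$ is a word in $S$, then $\sigma_w$ acts as the permutation $v_w$ obtained
by replacing each letter $j$ with the transposition $(j,j+1)$ and composing from right to left.

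We say that a move from $y$ to $y'$ \emph{crosses} the integer $x$ if $\min(y,y')\le x<\max(y,y')$. A
permutation $v$ of the seats is \emph{tight} if each of $1,\ldots,m$ is crossed by exactly two of the
moves $j\mapsto v(j)$. The total number of crossings is the displacement $\sum_j|v(j)-j|$ studied
in~\cite{DG,PT}. We write $\fix(v)$ for the number of fixed points of $v$.

\subsection{Tight permutations and the height inequality}

\begin{lemma} \label{lem:tight}
The map $w\mapsto v_w$ is a bijection from the connected hook words on $S$ to the tight permutations.
For $w=A^\downarrow\,1\,B^\uparrow$ we have $\len(w)=m+\fix(v_w)$ and
\begin{equation} \label{e:AB}
  \{j: v_w(j)\le j\}=A\cup\{m+1\},\qquad \{j: v_w(j)\ge j\}=B\cup\{1\}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $v_w$ is the cycle
\begin{equation} \label{e:cycle}
  \bigl(\,1,\ (B\setminus A)^\uparrow,\ m+1,\ (A\setminus B)^\downarrow\,\bigr),
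\end{equation}
whose set of fixed points is $A\cap B$. This is clear for $m=1$. For $m>1$ the word $w$ is $mw'$,
$w'm$, or $mw'm$, where $w'$ is a connected hook word on $\{1,\ldots,m-1\}$. Multiplying $v_{w'}$ by
$(m,m+1)$ on the left, on the right, or on both sides replaces the entry $m$ of its cycle by
``$m+1,m$'', by ``$m,m+1$'', or by ``$m+1$'', respectively. The claim follows by induction. It shows
that $v_w$ is tight, and it gives the length formula and~\eqref{e:AB}. By~\eqref{e:AB} the map is
injective.

Conversely, let $v$ be tight. A permutation crosses each integer equally often upwards and downwards,
so $v$ crosses each of $1,\ldots,m$ once in each direction. Its upward moves therefore form a single
chain from $1$ to $m+1$, and its downward moves form a single chain back. So $v$ has the
form~\eqref{e:cycle}.
\end{proof}

The next proposition is the main step.

\begin{proposition} \label{prop:key}
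Suppose that $\la$ and $\mu$ satisfy $(0)$, $(1)$, and $(3)$. Let $S$ be the arc of residues of
$\core(\mu)/\core(\la)$, and let $m=|S|$. Then a unique permutation $v$ of the seats takes $a(\la)$ to
$a(\mu)$, and
\[
  \height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})\ge r-1 .
\]
If equality holds, then $(2)$ holds, $v$ is tight, and $m+\fix(v)\le r$.
\end{proposition}

\begin{proof}
Write $a=a(\la)$ and $a'=a(\mu)$. Let $\delta(x)$ be the number of cells of content $x$ in
$\core(\mu)/\core(\la)$. A row contains such a cell exactly when its bead is at most $x$ in
$\core(\la)$ and greater than $x$ in $\core(\mu)$. Hence $\delta=f_\mu-f_\la$, and~\eqref{e:window}
gives
\[
  \delta(x-n)-\delta(x)=\#\{c:a'_c>x\}-\#\{c:a_c>x\}.
\]
The two sets on the right are nested, because $a$ and $a'$ are increasing. So exactly
$|\delta(x-n)-\delta(x)|$ of the moves $a_c\mapsto a'_c$ cross $x$. Since $\delta$ has finite support,
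the total number of crossings at integers of residue $i$ is
\begin{equation} \label{e:crossings}
  N_i=\sum_{x\equiv i}|\delta(x-n)-\delta(x)|\ \ge\ 2\max_{x\equiv i}\delta(x).
\end{equation}
Thus $N_i\ge2$ for $i\in S$, while $N_i=0$ for $i\notin S$. By the latter, a particle that is not in a
seat does not move, and a particle in a seat stays within its block of consecutive integers with
residues $1,\ldots,m+1$. As the entries of $a'$ have distinct residues, this defines the permutation
$v$. It crosses each $i\in S$ exactly $N_i$ times.

Let $\alpha_c$ be the number of cells in column $c$ of $\mu/\la$, and let $\beta_c$ be the number of
cells in column $n+1-c$ of $\mu^{(k)}/\la^{(k)}$. Each of these two sequences has sum $r$.
By~\eqref{e:columns},
\begin{equation} \label{e:shift}
  a'_c-a_c=\beta_c-\alpha_c .
\end{equation}
If particle $c$ is not in a seat, then $\beta_c=\alpha_c=f_\mu(a_c)-f_\la(a_c)=\delta(a_c)=0$. So in
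the sums below we let $c$ run through the $m+1$ particles in seats. Put
$\gamma_c=\min(\alpha_c,\beta_c)$. Then
\begin{equation} \label{e:size}
  r=\sum_c\frac{\alpha_c+\beta_c}{2}=\sum_c\gamma_c+\frac12\sum_c|a'_c-a_c|
   =\sum_c\gamma_c+\frac12\sum_{i\in S}N_i\ \ge\ \sum_c\gamma_c+m .
\end{equation}
Let $\varepsilon_c\in\{0,1,2\}$ count how many of $\alpha_c$ and $\beta_c$ are nonzero. Clearly
$\varepsilon_c\le1+\gamma_c$. By~\eqref{e:height} and~\eqref{e:size},
\[
  2r-\height(\mu/\la)-\height(\mu^{(k)}/\la^{(k)})
  =\sum_c\varepsilon_c\ \le\ m+1+\sum_c\gamma_c\ \le\ r+1 ,
\]
which is the stated inequality.

Suppose that equality holds. Then $N_i=2$ for all $i\in S$, so $v$ is tight. Moreover $\delta\le1$
by~\eqref{e:crossings}. This gives (2), since a $2\times2$ square has two cells of equal content.
Finally, $\varepsilon_c=1+\gamma_c>0$ for every particle $c$ in a seat. If that seat is fixed by $v$,
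then $\alpha_c=\beta_c$ by~\eqref{e:shift}, and therefore $\gamma_c\ge1$. Now~\eqref{e:size} gives
$r\ge\fix(v)+m$.
\end{proof}

\begin{remark}
Nothing changes if the set of all $n$ residues is also allowed in (3). The proof
of~\eqref{e:crossings} and~\eqref{e:shift} did not use that $S$ is an arc, and these give
$2|S|\le\sum_c|a'_c-a_c|\le2r$. So that case does not occur for $r\le k$.
\end{remark}

\subsection{From words to $k$-ribbons}

\begin{proposition} \label{prop:forward}
Let $w$ be a connected hook word of length $r$ with $w\cdot\la=\mu$. Then $\mu/\la$ is a $k$-ribbon of
size $r$, and $\height(\mu/\la)=\asc(w)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:action} gives (0) and (1). The residues of $\core(\mu)/\core(\la)$ are the letters of
$w$, which gives (3).

Write $w=A^\downarrow\,1\,B^\uparrow$, so that $r=|A|+|B|+1$. All of $1,\ldots,m$ occur in $w$, so
every particle in a seat takes at least one step as $w$ is applied. By~\eqref{e:AB}, $|A|+1$ of these
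particles end weakly to the left of where they began. Each of them is lowered at least once, so
$\mu/\la$ has at least $|A|+1$ nonempty columns by Lemma~\ref{lem:action}. In the same way at least
$|B|+1$ particles are raised, so $\mu^{(k)}/\la^{(k)}$ has at least $|B|+1$ nonempty columns.
By~\eqref{e:height},
\[
  \height(\mu/\la)\le|B| \qquad\text{and}\qquad \height(\mu^{(k)}/\la^{(k)})\le|A| .
\]
Since $|A|+|B|=r-1$, Proposition~\ref{prop:key} forces equality in both. This proves (4) and
$\height(\mu/\la)=\asc(w)$. The equality case of that proposition gives (2).
\end{proof}

\subsection{From $k$-ribbons to words}

As in~\cite[Lemma 4.7]{BSZ}, condition (4) serves to bound the length of a candidate word.

\begin{proposition} \label{prop:backward}
If $\la$ and $\mu$ satisfy $(0)$, $(1)$, $(3)$, and $(4)$, then there is exactly one connected hook
word $w$ with $w\cdot\la=\mu$. Its length is $r$.
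\end{proposition}

\begin{proof}
Take $S$ and $v$ from Proposition~\ref{prop:key}. By (4) we are in the equality case. So by
Lemma~\ref{lem:tight} there is a unique connected hook word $w$ on $S$ with $v_w=v$, and
$\len(w)=m+\fix(v)\le r$. Since $\sigma_wa(\la)=a(\mu)$, Lemma~\ref{lem:action} shows that
$w\cdot\la=\mu$ and $\len(w)=r$. Any word that takes $\la$ to $\mu$ has $S$ as its set of letters and
$v$ as its permutation, so $w$ is unique.
\end{proof}

By Propositions~\ref{prop:forward} and~\ref{prop:backward}, the sum in Theorem~\ref{thm:words} agrees
term by term with the sum in Theorem~\ref{thm:main}. This proves Theorem~\ref{thm:main}.
Proposition~\ref{prop:backward} does not assume (2), while Proposition~\ref{prop:forward} yields it.
This proves Corollary~\ref{cor:redundant}.

\begin{example}
Let $k=r=3$ and $\la=(2)$. The word $323$ acts on $a(\la)$ by
\[
  (0,1,3,6)\mapsto(-1,1,4,6)\mapsto(-2,1,4,7)\mapsto(-2,1,3,8)
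\]
and produces the partition $\mu=(3,1,1)$ of Example~\ref{ex:core}. Here $m=2$, $\alpha=(2,0,1,0)$, and
$\beta=(0,0,1,2)$, so both heights equal $1$. Particle $3$ is in the seat fixed by $v$. The connected
hook words of length $3$ that do not annihilate $\la$ are $032$, $323$, $023$, and $123$. In this
order they give
\[
  \bp_3\,\bs^{(3)}_{2}=\bs^{(3)}_{32}-\bs^{(3)}_{311}-\bs^{(3)}_{221}+\bs^{(3)}_{2111}.
\]
\end{example}

\section{Outlook}
\label{s:outlook}

Conditions (2) and (3) cannot both be dropped. For $k=r=5$, the partitions $\la=(2)$ and $\mu=(3,2,2)$
are their own cores. They satisfy (0), (1), and (4), but neither (2) nor (3).

Besides the question answered by Corollary~\ref{cor:redundant}, the authors of~\cite{BSZ} asked for a
dual rule, expanding $k$-Schur functions in power sums. Such a rule was found by Lee~\cite{Lee}. We do
not know whether a displacement count can also simplify that rule, or Nguyen's rule~\cite{Ng} for
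$K$-$k$-Schur functions.

\end{document}
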